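\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype,tikz,enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\slope}{\operatorname{sl}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\sol}{\operatorname{sol}}

\begin{document}

\title{Nearly Tight Approximation Bounds for\\ Maximum Clique in Segment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $O(\log\log n)$ in the exponent, how well maximum clique can be approximated in quasi-polynomial time in the intersection graph of $n$ line segments in the plane. The problem was posed by Kratochv\'il and Ne\v{s}et\v{r}il in 1990 and proved NP-hard by Cabello, Cardinal, and Langerman in 2013. To our knowledge, an approximation scheme had not been ruled out, and no $n^{\epsilon}$-approximation was known.

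We prove that there is no constant-factor approximation, and not even a $2^{(\log n)^{1-\epsilon}}$-approximation, unless NP has quasi-polynomial time algorithms. Under the Exponential Time Hypothesis (ETH), the lower bound rises to $n^{\Omega(1/(\log\log n)^2)}$. On the positive side, we give an $n^{O(1/\log\log n)}$-approximation in quasi-polynomial time and an $n^\epsilon$-approximation in polynomial time, for every $\epsilon>0$, also with weights.

The lower bounds come from a geometric implementation of radix sort. It shows that every graph has a subdivision of logarithmic length whose complement is a segment graph. This also rules out exact algorithms running in time $2^{o(n/\log n)}$, under ETH.
\end{abstract}

\section{Introduction}

A \emph{geometric intersection graph} has a vertex for each of $n$ given objects and an edge for each intersecting pair. For objects attached to a circle, the maximum clique problem is by now well understood. It can be solved in near-linear time for chords, by an algorithm of Tiskin~\cite{Tis15}, and for circular arcs, by a recent algorithm of Moschetti, Polak, and Schmidt~\cite{MPS26}. Koo and Moschetti~\cite{KM26} extended both results to weighted objects and to inscribed polygons. In all these classes, the order of the endpoints along the circle decides which objects intersect.

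What happens when the endpoints of the chords may leave the circle? We then get \emph{segment graphs}, the intersection graphs of straight line segments. Kratochv\'il and Ne\v{s}et\v{r}il~\cite{KN90} asked about the complexity of maximum clique in this class in 1990. More than twenty years later, Cabello, Cardinal, and Langerman~\cite{CCL13} proved it NP-hard, even for rays. They showed that every \emph{planar} graph has an even subdivision whose complement is a ray graph. Independent set in planar graphs has an approximation scheme and a $2^{O(\sqrt n)}$-time algorithm, so their reduction excludes neither for segments.

More is known about the neighboring problems. Maximum clique is APX-hard for triangles and for ellipses~\cite{AW05}. Maximum \emph{independent set} in segment graphs has a polynomial-time $n^\epsilon$-approximation~\cite{FP11} and a quasi-polynomial time approximation scheme~\cite{AHW19}, and many problems on segment graphs have been classified by whether they admit subexponential algorithms~\cite{BR19}. We are not aware of comparable results, positive or negative, for cliques of segments.

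\subsection{Our contribution}

We show that cliques of segments are very hard to approximate. Here QP is the class of problems solvable in time $2^{(\log n)^{O(1)}}$.

\begin{theorem}\label{thm:hard}
The following hold for maximum clique in segment graphs.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Unless $\mathrm{NP}\subseteq\mathrm{QP}$, no quasi-polynomial time algorithm has approximation ratio $2^{(\log n)^{1-\epsilon}}$, for any constant $\epsilon>0$.
\item Unless ETH fails, for every $C\ge1$ there is $\gamma>0$ such that no $2^{O(\log^C n)}$-time algorithm has approximation ratio $n^{\gamma/(\log\log n)^2}$.
\end{enumerate}
Both statements hold even if the segments are given, all left endpoints are within distance $0.01$ of the line $x=0$, and all right endpoints are within distance $0.01$ of the line $x=1$.
\end{theorem}

If the endpoints lie exactly on the two lines, the graph is a permutation graph and a maximum clique is found in time $O(n\log n)$. So a slight displacement of the endpoints already causes almost polynomial inapproximability.

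\paragraph{An almost matching algorithm.}
Our second result is a trade-off between time and approximation.

\begin{theorem}\label{thm:alg}
There is a constant $K$ such that, for every integer $r\ge12$, maximum weight clique in a given set of $n$ segments can be approximated within a factor $K^{1+\log n/\log r}$ in deterministic time $n^{O(r^2)}$.
\end{theorem}

Taking $r$ to be a large constant, about $\log n$, or about $n^{\delta/3}$ gives the following.

\begin{corollary}\label{cor:alg}
For all constants $\epsilon,\delta>0$, maximum weight clique in segment graphs has an $n^\epsilon$-approximation in polynomial time, an $n^{O(1/\log\log n)}$-approximation in time $n^{O(\log^2 n)}$, and a constant-factor approximation in time $2^{O(n^\delta)}$.
\end{corollary}

Under ETH, the best exponent achievable in quasi-polynomial time therefore lies between $(\log\log n)^{-2}$ and $(\log\log n)^{-1}$, up to constants. The last part of the corollary also explains why Theorem~\ref{thm:hard} does not assume only $\mathrm P\ne\mathrm{NP}$. If some ratio tending to infinity were NP-hard, that algorithm with a small enough $\delta$ would refute ETH.

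\paragraph{Exact algorithms.}
Behind Theorem~\ref{thm:hard} is a representation result, Lemma~\ref{lem:routing}. For segments, it removes the planarity assumption of~\cite{CCL13} and needs only $O(\log n)$ subdivision vertices per edge. It has another consequence.

\begin{theorem}\label{thm:exact}
Unless ETH fails, maximum clique in segment graphs cannot be solved in time $2^{o(n/\log n)}$.
\end{theorem}

\subsection{Technical overview}

\paragraph{Points and wedges.}
By point-line duality, a segment is a point together with an interval of slopes. Two segments are disjoint when the slope between their points falls outside one of the two intervals. We want the disjoint pairs to form a prescribed sparse graph. Each point will therefore exclude only the point that it sees at the largest slope, or the one that it sees at the smallest slope.

\paragraph{Radix sort.}
We subdivide the edges of a graph into long wires and move all wires together through a sequence of tiny clusters of points. A cluster can pass its wires on to the next cluster only in their current order, or in reverse. However, a segment has two ends, so a cluster can send an \emph{arbitrary} subset of its wires in the direction of largest slope and the rest in the direction of smallest slope. A configuration of five points brings the two subsets together again, one after the other. This is one round of radix sort. After logarithmically many rounds, the wires that must meet at a common vertex are next to each other.

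\paragraph{Amplification.}
Wires of logarithmic length turn the constant gap of the PCP theorem into a gap of $1+\Omega(1/\log n)$. We amplify it by lexicographic products, a classical device~\cite{GJ79}. The same combination of long subdivisions and products is used by Bonnet, Dumas, and Duron~\cite{BDD26} for graphs of bounded twin-width. In our setting the product must be realized geometrically. We build the sorting network so that its left endpoints can be brought arbitrarily close together, and likewise its right endpoints. A whole copy of the network can then take the place of a single segment.

\paragraph{The algorithm.}
The endpoints of a clique lie in the unbounded cells of the arrangement of its lines, and these cells have only linear total complexity. Using random sampling in the style of Clarkson and Shor~\cite{CS89}, we split an optimal clique into $r$ small bundles. Each bundle lies in a simple range, and any two segments from different ranges cross. The split loses a constant factor that does not depend on $r$, and a dynamic program over ranges repeats it $O(\log n/\log r)$ times. Berg\'e, Bonnet, D\'epr\'es, and Watrigant~\cite{BBDW23} also lose one constant factor per level in their algorithm for bounded twin-width. They decompose the input graph, while we can only decompose the unknown optimum.

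\subsection{Open problems}

\paragraph{The exponent.}
We do not close the gap between Theorem~\ref{thm:hard}(ii) and Corollary~\ref{cor:alg}. The algorithm would match the lower bound if each split lost only a factor $1+O(1/\log r)$. It is also open whether some constant ratio larger than $1$ is NP-hard.

\paragraph{Exact running time.}
Is Theorem~\ref{thm:exact} tight, that is, can the problem be solved in time $2^{O(n/\log n)}$?

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the known results that we use. Sections~\ref{sec:wedge} and~\ref{sec:network} develop the product and the sorting network, and Section~\ref{sec:wrap} combines them to prove Theorems~\ref{thm:hard} and~\ref{thm:exact}. Section~\ref{sec:alg}, which is independent of Sections~\ref{sec:wedge}--\ref{sec:wrap}, proves Theorem~\ref{thm:alg}.

\section{Preliminaries}\label{sec:prelim}

Segments are closed, have positive length, and have rational endpoints. We omit factors polynomial in the bit length from running times. In our hard instances the bit length is $n^{O(1)}$. For distinct points $p,q$, let $\slope(p,q)\in\mathbb R\cup\{\infty\}$ be the slope of the line through them.

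We write $\alpha(G)$ for the independence number of $G$. The \emph{lexicographic product} $G[H]$ has vertex set $V(G)\times V(H)$. Its vertices $(v,z)$ and $(v',z')$ are adjacent if $vv'\in E(G)$, or if $v=v'$ and $zz'\in E(H)$. It satisfies $\alpha(G[H])=\alpha(G)\alpha(H)$. A subdivision is \emph{even} if each edge receives an even number of new vertices. An even subdivision with $2J$ new vertices raises the independence number by exactly $J$~\cite{Pol74}.

ETH implies that 3-SAT on formulas of size $m$ cannot be solved in time $2^{o(m)}$~\cite{IPZ01}. We need two standard hardness results.

\begin{fact}[\cite{ALMSS98,AK00}]\label{fact:pcp}
There are a constant $c_*>0$ and a polynomial-time algorithm that maps a 3-SAT formula to a cubic graph $H$ on $N$ vertices and a number $A\le N$ such that $\alpha(H)\ge A$ if the formula is satisfiable, and $\alpha(H)\le A-c_*N$ otherwise.
\end{fact}

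\begin{fact}[\cite{IPZ01,JS99}]\label{fact:eth}
Unless ETH fails, the independence number of an $N$-vertex graph of maximum degree $3$ cannot be computed in time $2^{o(N)}$.
\end{fact}

We also use the zone theorem~\cite{CGL85}: in an arrangement of $m$ lines, the cells met by any further line have $O(m)$ edges in total. If no line is vertical, each unbounded cell meets one of two vertical lines placed far to the left and far to the right. This gives the next fact.

\begin{fact}\label{fact:zone}
The unbounded cells of an arrangement of $m$ non-vertical lines have $O(m)$ edges in total.
\end{fact}

\section{Wedge models}\label{sec:wedge}

A \emph{wedge model} assigns to each vertex $v$ a point $p_v$ and two real \emph{thresholds} $a_v<b_v$. The points are distinct, and $\slope(p_v,p_w)\notin\{a_v,b_v\}$ for all $w\ne v$. We say that $v$ \emph{rejects} $w$ if $\slope(p_v,p_w)\notin(a_v,b_v)$. The model is a \emph{model of $G$} if the edges of $G$ are exactly the pairs in which at least one vertex rejects the other. It has \emph{precision} $L$ if all its numbers are ratios of integers with at most $L$ bits.

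\begin{fact}\label{fact:dual}
Given a model of $G$, replace each vertex $v$, with $p_v=(x_v,y_v)$, by the segment $\{(s,\,y_v-sx_v):a_v\le s\le b_v\}$. The intersection graph of these segments is the complement of $G$.
\end{fact}
\begin{proof}
If $x_v=x_w$, the two segments lie on distinct parallel lines, and $v$ rejects $w$. Otherwise their lines meet at the abscissa $s=\slope(p_v,p_w)$. The segments intersect exactly when $s$ lies in both $(a_v,b_v)$ and $(a_w,b_w)$.
\end{proof}

So the largest clique of these segments has size $\alpha(G)$, and the thresholds are the abscissas of their endpoints. Call a model \emph{$\eta$-thin} if $|a_v|<\eta$ and $b_v>1/\eta$ for all $v$. A sufficiently thin model can replace a vertex of any other model.

\begin{lemma}\label{lem:product}
For every model of $G$ with precision $L$, there is an integer $k=O(L)$ with the following property. From this model and a $2^{-k}$-thin model of $H$ with precision $L'$, one can compute in polynomial time a model of $G[H]$ with precision $O(L+L')$. The thresholds of $(v,z)$ differ from those of $v$ by at most $2^{-L}$.
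\end{lemma}
\begin{proof}
Each slope in the model of $G$ is infinite or a ratio of $O(L)$-bit integers, and it differs from the thresholds of its two vertices. Hence there is $\theta=2^{-O(L)}$, with $\theta\le2^{-L}$, such that moving the points and thresholds by at most $\theta$ gives a valid model with the same rejections. Choose $\eta=2^{-k}\le1/2$ with $2\eta(b_v-a_v)\le\theta$ for all $v$.

Let $M_v$ be the linear map with $M_v(1,0)=(1,a_v)$ and $M_v(0,1)=(1,b_v)$. It is invertible, and it acts on slopes by the bijection
\[
 \mu_v(s)=\frac{a_v+sb_v}{1+s}
\]
of $\mathbb R\cup\{\infty\}$, which is increasing on $(-1,\infty)$. Let $(q_z,a'_z,b'_z)$ be the $\eta$-thin model of $H$. Give $(v,z)$ the point $p_v+\delta M_vq_z$ and the thresholds $\mu_v(a'_z)$ and $\mu_v(b'_z)$. Here $\delta=2^{-O(L+L')}$ is so small that this point is within distance $\theta$ of $p_v$.

The map $\mu_v$ sends $(a'_z,b'_z)$ onto $(\mu_v(a'_z),\mu_v(b'_z))$. Thus $(v,z)$ rejects $(v,z')$ exactly when $z$ rejects $z'$. Moreover,
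\[
 |\mu_v(a'_z)-a_v|=\frac{|a'_z|\,(b_v-a_v)}{1+a'_z}\le\theta,
 \qquad
 |\mu_v(b'_z)-b_v|=\frac{b_v-a_v}{1+b'_z}\le\theta .
\]
So for $v\ne v'$, the vertex $(v,z)$ rejects $(v',z')$ exactly when $v$ rejects $v'$. Each new number is obtained from old ones and $\delta$ by $O(1)$ arithmetic operations, which gives the precision bound.
\end{proof}

\section{The sorting network}\label{sec:network}

This section proves our main geometric result.

\begin{lemma}\label{lem:routing}
Every $N$-vertex graph $H$ without isolated vertices has an even subdivision $H'$ with $O(\log N)$ new vertices per edge such that, for every integer $k\ge1$, the graph $H'$ has a $2^{-k}$-thin model with precision $N^{O(1)}k$. The subdivision and the model can be computed in time polynomial in $N$ and $k$.
\end{lemma}

We first fix a skeleton of points, and then replace each of them by a tiny cluster.

\subsection{The skeleton}

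Consider the points
\[
 B=(0,0),\quad Z=(1,0),\quad X=(-2,-4),\quad T=(-4,-7),\quad B'=(-1,-1),
\]
shown in Figure~\ref{fig:stage} together with their slopes.

\begin{figure}[ht]
\centering
\begin{minipage}[c]{0.42\textwidth}\centering
\begin{tikzpicture}[x=0.9cm,y=0.55cm,pt/.style={circle,fill,inner sep=1.4pt},shorten >=2pt]
\node[pt,label=above:$B$] (B) at (0,0) {};
\node[pt,label=right:$Z$] (Z) at (1,0) {};
\node[pt] (X) at (-2,-4) {};
\node[pt,label=left:$T$] (T) at (-4,-7) {};
\node[pt,label=above left:$B'$] (C) at (-1,-1) {};
\node at (-2.22,-3.85) {\scriptsize $X$};
\draw[->,blue] (B)--(X); \draw[->,blue] (X)--(C);
\draw[->,red,dashed] (B)--(Z); \draw[->,red] (Z)--(T); \draw[->,red] (T)--(C);
\end{tikzpicture}
\end{minipage}
\begin{minipage}[c]{0.5\textwidth}\centering
$\begin{array}{c|ccccc}
 & B & Z & X & T & B'\\\hline
B & & \mathbf 0 & \mathbf 2 & 7/4 & 1\\
Z & 0 & & 4/3 & \mathbf{7/5} & 1/2\\
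X & 2 & 4/3 & & 3/2 & \mathbf 3\\
T & 7/4 & 7/5 & 3/2 & & \mathbf 2
\end{array}$
\end{minipage}
\caption{One stage of the skeleton. The short route is blue and the long route is red. The slopes of the links are in bold. Each is the strict maximum or minimum of its row.}
\label{fig:stage}
\end{figure}

For a small constant $\kappa$, a power of $1/2$, let $\Phi(x,y)=B'+(\kappa^2x,\kappa y)$. This map multiplies all slopes by $1/\kappa$. \emph{Stage} $i\ge0$ consists of the images $B_i,Z_i,X_i,T_i$ of $B,Z,X,T$ under $\Phi^i$. Note that $B_{i+1}=\Phi^i(B')$. The \emph{skeleton} is the union of all stages. It has the \emph{flat links} $B_i\to Z_i$ and the \emph{steep links}
\[
 B_i\to X_i,\qquad X_i\to B_{i+1},\qquad Z_i\to T_i,\qquad T_i\to B_{i+1}.
\]
Stage $i$ thus offers a \emph{short route} $B_i\to X_i\to B_{i+1}$ with two links, and a \emph{long route} $B_i\to Z_i\to T_i\to B_{i+1}$ with three.

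\begin{lemma}\label{lem:skeleton}
If $\kappa$ is small enough, all slopes between skeleton points are finite and at least $2/5$, except that $\slope(B_i,Z_i)=0$. For a steep link $P\to Q$, the point $Q$ is the unique skeleton point of largest slope from $P$. For a flat link, it is the unique one of smallest slope.
\end{lemma}
\begin{proof}
The \emph{frame of stage $i$} is obtained by applying $\Phi^{-i}$, which multiplies all slopes by $\kappa^i$. In this frame stage $i$ is $\{B,Z,X,T\}$, and all later stages lie within distance $O(\kappa)$ of $B'$. By the last column of the table, the slopes from stage $i$ to later points lie in $[2/5,4]$ in this frame. Together with the rest of the table, this proves the first claim. The claim about flat links follows.

Now consider a steep link $P\to Q$ with $P$ in stage $i$, and work in the frame of stage $i$. The slopes from $P$ to earlier stages are at most $4\kappa$. The slopes within the stage are given by the table. If $P$ is $B$ or $Z$, the slopes to later points are close to $1$ or $1/2$, and we are done.

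If $P$ is $X$ or $T$, then $Q=B'$, and all later points lie to the right of $P$. We must show that each later point $q\ne B'$ is strictly below the line $PB'$, whose slope is $3$ or $2$. The point $Z_{i+1}$ lies to the right of $B'$ at the same height, so it is below that line. Every other such $q$ lies to the left of $B'$. By the first claim, applied in the frame of stage $i+1$, it satisfies $\slope(q,B')\ge2/(5\kappa)>3$. So it is below the line as well.
\end{proof}

\subsection{Attaching a cluster}

The next lemma creates a cluster whose points are selected, in order, by a given set of observers. By a \emph{dyadic $L$-bit number} we mean a number with at most $L$ binary digits on each side of the binary point.

\begin{lemma}\label{lem:attach}
Let $Q$ be a point, and let $U$ be a finite set of points that lie strictly on one side of the vertical line through $Q$ and have distinct slopes to $Q$. Sort $U$ by these slopes and divide it into nonempty consecutive groups $U_1,\dots,U_g$. Then there are points $q_1,\dots,q_g$, arbitrarily close to $Q$, such that:
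\begin{enumerate}[label=\normalfont(\alph*)]
\item for each $u\in U_j$, the point $q_j$ is the unique one among them of largest slope from $u$;
\item their $x$-coordinates are strictly monotone in $j$;
\item all slopes between them lie between the smallest and the largest slope from $U$ to $Q$.
\end{enumerate}
The same holds with ``smallest'' in place of ``largest'' in \textup{(a)}. If the given coordinates are dyadic $L$-bit numbers and $|U|\le2^L$, such points can be computed in polynomial time, within distance $2^{-L}$ of $Q$ and with dyadic $O(L)$-bit coordinates.
\end{lemma}
\begin{proof}
Choose $c_j$ strictly between the slopes of $U_j$ and those of $U_{j+1}$, and put
\[
 q_j=Q+\delta\,(j,\ c_1+\dots+c_{j-1})
\]
for a small $\delta\ne0$. Then (b) is clear. The slope between two of these points is an average of some $c_j$, which gives (c).

Let $u\in U$, let $s=\slope(u,Q)$, and let $d$ be the $x$-coordinate of $Q-u$. Then
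\[
 \slope(u,q_j)=s+\frac{\delta f(j)}{d+\delta j}=s+\frac{\delta}{d}f(j)+O(\delta^2),
 \qquad f(j)=c_1+\dots+c_{j-1}-sj .
\]
Since $f(j+1)-f(j)=c_j-s$, the function $f$ has a unique minimum, at the index of the group of $u$. The sign of $d$ is the same for all $u$. For small $|\delta|$ we get (a) by taking $\delta/d<0$, and its variant by taking $\delta/d>0$.

Distinct slopes from $U$ to $Q$ differ by at least $2^{-O(L)}$, so the $c_j$ can be dyadic $O(L)$-bit numbers. Each comparison in (a) is then the sign of a polynomial in $\delta$ of constant degree with $O(L)$-bit coefficients. Hence some $|\delta|=2^{-O(L)}$ is small enough.
\end{proof}

\subsection{Routing the wires}

\begin{proof}[Proof of Lemma~\ref{lem:routing}]
Let $\eta=2^{-k}$ and $h=\lceil\log_2N\rceil+2$. We use stages $0,\dots,h-1$ of the skeleton and the two points $B_h,X_h$. Each vertex of $H'$ will belong to the \emph{cluster} $C(Q)$ of one of these points $Q$.

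\emph{The subdivision.}
The cluster $C(X_h)$ consists of the vertices of $H$. The cluster $C(B_0)$ has one vertex for each edge $e=uv$ of $H$. From this vertex start two paths, the \emph{wires} $(e,u)$ and $(e,v)$, which end at $u$ and $v$. In each stage a wire takes the short or the long route, and it has a vertex of its own in every intermediate cluster that it visits. Its last step follows the link $B_h\to X_h$.

Give the vertices of $H$ distinct binary labels of length $h-2$. The routes are chosen as follows.
\begin{itemize}
\item In stage $0$, one wire of $e$ takes the short route and the other takes the long route.
\item In stages $2,\dots,h-1$, the wire $(e,u)$ takes the routes spelled by the label of $u$.
\item In stage $1$, the routes are chosen so that the two wires of $e$ have an odd number of edges in total. This is possible because the two routes have lengths $2$ and $3$.
\end{itemize}
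The result is an even subdivision $H'$ with $O(h)$ new vertices per edge, and it does not depend on $k$. Orient its edges along the links. Each vertex has at most one successor along a steep link and at most one along a flat link. We construct a model in which every vertex rejects exactly its successors.

\emph{Scales.}
Multiply all $y$-coordinates of the skeleton by $8/\eta$. Every nonzero skeleton slope is now larger than $3/\eta$, and the coordinates are dyadic $O(h+k)$-bit numbers. Choose $\nu<\eta/4$ such that distinct skeleton slopes differ by more than $4\nu$. Choose $\zeta$ such that moving two skeleton points by at most $\zeta$ changes their slope by less than $\nu$. Both numbers can be taken as $2^{-O(h+k)}$.

We place the clusters in the order of the links, each $C(Q)$ within distance $\zeta$ of $Q$, and maintain the following invariant.
\begin{itemize}
\item[$(*)$] The points of $C(Q)$ have distinct $x$-coordinates, and every slope between two of them is larger than $-\nu$. It is smaller than $\sigma-2\nu$ if a steep link of slope $\sigma$ leaves $Q$, and larger than $2\nu$ if a flat link leaves $Q$.
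\end{itemize}
Place $C(B_0)$ on the line through $B_0$ of slope $\slope(B_0,X_0)/2$, which satisfies $(*)$.

\emph{Placing a cluster.}
Let $P\to Q$ be a link, with $C(P)$ already placed. For points $u,u'\in C(P)$ with abscissas $x<x'$, we have
\[
 \slope(u',Q)-\slope(u,Q)=\frac{(x'-x)\bigl(\slope(u,Q)-\slope(u,u')\bigr)}{x_Q-x'} .
\]
The slope $\slope(u,Q)$ is within $\nu$ of the slope of the link. By $(*)$, the right side is nonzero and has the same sign for all such pairs. So the slopes from $C(P)$ to $Q$ are distinct, and they sort $C(P)$ from left to right or from right to left.

For $Q\ne B_0,X_h$, let $U$ be the set of predecessors of the vertices in $C(Q)$. The only points with two incoming links are the points $B_{i+1}$. Their two links are both steep, both come from the left, and have slopes that differ by more than $4\nu$. So Lemma~\ref{lem:attach} applies to $U$ in all cases. We use it with singleton groups, asking for the largest slope on steep links and the smallest slope on flat links, and obtain the positions of $C(Q)$.

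By part (c) of that lemma, the slopes inside $C(Q)$ are within $\nu$ of the interval spanned by the slopes of the incoming links. These slopes are nonnegative. By Lemma~\ref{lem:skeleton}, they are smaller than the slope of an outgoing steep link and larger than that of an outgoing flat link, in both cases by more than $4\nu$. Hence $(*)$ holds for $C(Q)$.

\emph{Sorting.}
Order each cluster from left to right. By the above and by part (b), the order of the wires in $C(B_{i+1})$ arises from their order in $C(B_i)$ as follows: split the wires by their route in stage $i$, possibly reverse each of the two subsequences, and concatenate them. If a set of wires is consecutive in $C(B_i)$, then its members that take a given route are consecutive in $C(B_{i+1})$. By induction, wires that agree in all of the stages $2,\dots,h-1$ are consecutive in $C(B_h)$. These are precisely the wires that end at the same vertex of $H$. We can therefore place $C(X_h)$ by one more application of Lemma~\ref{lem:attach}, with one group for each vertex of $H$.

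\emph{Thresholds.}
Suppose $v\in C(P)$ has a successor along a steep link $P\to Q$ of slope $\sigma$. The slopes from $v$ to $C(Q)$ exceed $\sigma-\nu$. All other slopes from $v$ are smaller than $\sigma-2\nu$, by Lemma~\ref{lem:skeleton} and $(*)$. By Lemma~\ref{lem:attach}(a), the successor is thus the unique point of largest slope from $v$. Choose $b_v$ below this slope, but above $\sigma-\nu$ and above all other slopes from $v$. If $v$ has no such successor, choose $b_v$ larger than $1/\eta$ and than all slopes.

Symmetrically, a successor along a flat link is the unique point of smallest slope from $v$, and this slope lies in $(-\nu,\nu)$. Choose $a_v$ above it, but below $\nu$ and below all other slopes from $v$. If $v$ has no such successor, put $a_v=-\eta/2$, which is smaller than all slopes. Now each vertex rejects exactly its successors, and the model is $\eta$-thin.

\emph{Precision.}
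We start with $O(h+k)$ bits. Each of the $O(h)$ clusters multiplies the number of bits by a constant, and so does the choice of thresholds. The final precision is $2^{O(h)}(h+k)=N^{O(1)}k$.
\end{proof}

\section{Putting the pieces together}\label{sec:wrap}

\begin{lemma}\label{lem:power}
Let $H$ and $H'$ be as in Lemma~\ref{lem:routing}, let $n_0=|V(H')|$, and let $t\ge1$. In time $n_0^{O(t)}$ one can construct $n_0^t$ segments whose maximum clique has size $\alpha(H')^t$. Their left endpoints are within $0.01$ of the line $x=0$, and their right endpoints are within $0.01$ of the line $x=1$.
\end{lemma}
\begin{proof}
Let $G_0$ be a single vertex with thresholds $0$ and $1$, and regard this model as having precision $L_0=10$. Let $G_{i+1}=G_i[H']$. Given a model of $G_i$ with precision $L_i$, Lemma~\ref{lem:routing} provides the thin model of $H'$ that Lemma~\ref{lem:product} requires. We obtain a model of $G_{i+1}$ with precision $L_{i+1}\le N^{O(1)}L_i$, and we may take $L_{i+1}>L_i$. Hence $L_t=N^{O(t)}$, and the thresholds move by at most $\sum_i2^{-L_i}<0.01$ in total. Finally, $\alpha(G_t)=\alpha(H')^t$, and Fact~\ref{fact:dual} gives the segments.
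\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Fact~\ref{fact:pcp} to a formula of size $m$, obtaining $H$ and $A$ with $N=m^{O(1)}$. The subdivision $H'$ has $n_0=O(N\log N)$ vertices, and $\alpha(H')=\alpha(H)+J$ for $J=(n_0-N)/2$. Let $A'=A+J\le n_0$. If the formula is satisfiable, then $\alpha(H')\ge A'$. Otherwise
\[
 \alpha(H')\le A'-c_*N\le A'(1-c_*N/n_0)\le A'\cdot2^{-\Omega(1/\log m)} .
\]
Lemma~\ref{lem:power} produces, in time $n^{O(1)}$, an instance with $n=n_0^t$ segments, where $t\le\log_2 n=O(t\log m)$. The bounds on its clique number in the two cases differ by a factor
\[
 \Gamma=2^{\Omega(t/\log m)}\ge n^{\Omega(1/\log^2m)} .
\]
Any algorithm with ratio smaller than $\Gamma$ decides the formula.

For (i), let $t=\lceil\log m\rceil^D$, where the constant $D$ satisfies $(D-1)/(D+1)>1-\epsilon$. Then $\log n=O(\log^{D+1}m)$ and $\log\Gamma=\Omega(\log^{D-1}m)$. So $\Gamma>2^{(\log n)^{1-\epsilon}}$ for large $m$, and time quasi-polynomial in $n$ is quasi-polynomial in $m$.

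For (ii), let $t=\lceil m^{1/(2C)}\rceil$. Then $\log m\le2C\log\log n$, so $\Gamma>n^{\gamma/(\log\log n)^2}$ for some $\gamma>0$ depending only on $C$. The reduction and the algorithm together take time $2^{O(\sqrt m\log^Cm)}=2^{o(m)}$, which contradicts ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $H$ have $N$ vertices and maximum degree $3$. We may assume that it has no isolated vertices. Lemma~\ref{lem:power} with $t=1$ gives $n=O(N\log N)$ segments whose clique number determines $\alpha(H)$. Time $2^{o(n/\log n)}$ is $2^{o(N)}$, which contradicts Fact~\ref{fact:eth}.
\end{proof}

\section{The approximation algorithm}\label{sec:alg}

\subsection{Crossing families and boxes}

\paragraph{Normalizing the input.}
Discard segments of nonpositive weight, scale the weights so that the largest is $2n$, and round them down. This loses at most a factor $2$ and leaves integer weights of total at most $2n^2$. Rotate the plane so that no segment is vertical. Lengthen the segments slightly, keeping the intersection graph, so that intersecting collinear segments overlap in more than a point, and no endpoint lies on the line of a segment that is not parallel to its own.

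Two segments \emph{cross} if they intersect and are not parallel. A \emph{crossing family} is a set of pairwise crossing segments. A clique may also contain collinear segments, which we handle as follows. For each line supporting input segments, and each two distinct endpoints of those segments, create the piece between these endpoints. Give it the total weight of the input segments that contain it.

In a clique, the segments on a common line intersect in one of these pieces. The pieces obtained from different lines cross, because all the segments involved contain the intersection point of the two lines. Conversely, a crossing family of pieces expands to a clique of the same weight. It therefore suffices to approximate the heaviest crossing family of pieces. From now on, ``segments'' are these $O(n^2)$ pieces. Every crossing family has weight at most $2n^2$.

\paragraph{Boxes.}
A segment $v$ has a left endpoint $p^-(v)$, a right endpoint $p^+(v)$, and a line $\ell_v$. Its \emph{dual point} is the pair (slope, intercept) of $\ell_v$. A \emph{box} is a triple $(A^-,A^+,P)$ of two triangles and a convex polygon with at most $20r$ vertices, all closed and possibly degenerate. A segment \emph{lies in} the box if $p^-(v)\in A^-$, $p^+(v)\in A^+$, and its dual point is in $P$. A \emph{sub-box} is a box whose three parts are contained in the corresponding parts of the given one.

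A line \emph{rises through} $(A^-,A^+)$ if it passes on or below all points of $A^-$ and on or above all points of $A^+$. It \emph{falls through} the pair if the same holds with above and below exchanged. For triangles, each of these conditions confines the dual point of the line to an intersection of six halfplanes.

A line of larger slope than $v$ meets $v$ exactly when it rises through $(p^-(v),p^+(v))$. A line of smaller slope meets $v$ exactly when it falls through this pair. Two non-parallel segments cross exactly when each meets the line of the other.

\subsection{Splitting a crossing family}

For a set $R$ of segments, consider the unbounded cells of the arrangement of their lines. Cut each such cell along the vertical lines through its vertices. Let $\mathcal T(R)$ be the resulting set of closed, possibly unbounded trapezoids. By Fact~\ref{fact:zone}, there is a constant $c_0\ge1$ such that $|\mathcal T(R)|\le c_0r$ whenever $|R|\le3r$. Let $\cut_R(u)$ be the number of these trapezoids whose interior meets $\ell_u$.

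The following lemma is a standard backwards analysis~\cite{CS89,Sei93}.

\begin{lemma}\label{lem:sample}
Let $S$ be a crossing family of weight $W>0$, and let $R_0\subseteq S$ have fewer than $r$ segments. There is a set $R$ with $R_0\subseteq R\subseteq S$ and $|R|\le3r$ such that $\sum_{u\in S}w(u)\cut_R(u)\le5c_0W$.
\end{lemma}
\begin{proof}
Draw $u_1,\dots,u_{2r}$ from $S$ independently, with probabilities proportional to the weights, and let $R_j=R_0\cup\{u_1,\dots,u_j\}$. A trapezoid of $\mathcal T(R_j)$ is determined by at most four lines: its top, its bottom, and one more for each vertical side. If any other line is removed, the trapezoid survives, since its cell only grows and stays unbounded.

By symmetry among the draws, each trapezoid of $\mathcal T(R_j)$ is thus absent from $\mathcal T(R_{j-1})$ with probability at most $4/j$. For $j>r$, step $j$ creates at most $4c_0$ trapezoids in expectation. The number of trapezoids destroyed in steps $r+1,\dots,2r$ is at most $|\mathcal T(R_r)|$ plus the number created in these steps. Its expectation is at most $5c_0r$.

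So some step $j$ destroys at most $5c_0$ trapezoids in expectation. It destroys every trapezoid whose interior meets the line of $u_j$, and $u_j$ is independent of $R_{j-1}$. Some outcome of $R_{j-1}$ is therefore the required set.
\end{proof}

\begin{lemma}\label{lem:split}
There is an absolute constant $0<c\le1/8$ with the following property. Let $r\ge12$, and let $S$ be a crossing family of weight $W$ that lies in a box. Then one of the following holds.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Some set of at most $3r$ segments of $S$ has weight at least $W/8$.
\item There are at most $r$ sub-boxes such that any two segments lying in different sub-boxes cross. Moreover, there are families $S_i\subseteq S$, with $S_i$ lying in the $i$-th sub-box, each of weight at most $W/r$ and of total weight at least $cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the box be $(A^-,A^+,P)$, and assume that (i) fails. Sort $S$ by slope. Let $R_0$ consist of the segments at which the cumulative weight first reaches $iW/r$, for $i=1,\dots,r-1$. They split $S\setminus R_0$ into at most $r$ \emph{blocks}, each of weight at most $W/r$. Number the blocks by increasing slope. The \emph{strip} of a block is the vertical strip of the dual plane spanned by its slopes. These strips are disjoint. Let $R$ be given by Lemma~\ref{lem:sample}.

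\emph{Locating the endpoints.}
Let $v\in S\setminus R$. Every other line of $S$ meets $\ell_v$ in the interior of $v$. So the two rays that extend $v$ meet no line of $R$, and both endpoints of $v$ lie in the interior of unbounded cells. Assign each endpoint to a trapezoid of $\mathcal T(R)$ that contains it.

If $v$ and $v'$ are in different blocks, a line of $R_0$ has slope between theirs. It strictly separates $p^+(v)$ from $p^+(v')$, and also $p^-(v)$ from $p^-(v')$. Hence a trapezoid receives right endpoints from at most one block, and left endpoints from at most one block.

\emph{Discarding.}
We discard the following segments.
\begin{itemize}
\item The segments of $R$. They weigh less than $W/8$, since (i) fails.
\item The segments $u$ with $\cut_R(u)>40c_0$. They weigh at most $W/8$, by Lemma~\ref{lem:sample}.
\item The blocks whose endpoints are assigned to more than $16c_0$ trapezoids. Each trapezoid serves at most two blocks, so there are at most $r/8$ such blocks. They weigh at most $W/8$.
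\item The blocks whose strip contains more than $160$ vertices of $P$. Again there are at most $r/8$ of them, and they weigh at most $W/8$.
\end{itemize}
Weight at least $W/2$ remains. From now on we consider only blocks with a remaining segment.

The intersection of a trapezoid with a triangle has at most seven sides, so it is a union of at most five triangles. The remaining left endpoints of block $i$ are thus covered by at most $80c_0$ triangles. Each of them is contained in $A^-$ and in a trapezoid that receives left endpoints of this block. The same holds for the right endpoints and $A^+$. Choose the pair of triangles $(A_i^-,A_i^+)$ that contains the endpoints of the largest remaining weight of block $i$, and keep only the segments with endpoints in this pair. The kept weight is at least $(80c_0)^{-2}W/2$, and every block under consideration keeps a segment.

\emph{Removing obstacles.}
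Let $u$ be a kept segment of block $i$. A block $j\ne i$ is an \emph{obstacle} for $u$ if $j<i$ and $\ell_u$ does not rise through $(A_j^-,A_j^+)$, or if $j>i$ and $\ell_u$ does not fall through this pair. The two triangles contain the endpoints of a segment of block $j$, which crosses $u$. These endpoints lie strictly on the required sides of $\ell_u$. So if $j$ is an obstacle, then $\ell_u$ strictly separates two points of $A_j^-$ or two points of $A_j^+$. It therefore meets the interior of a trapezoid that serves block $j$. It follows that $u$ has at most $2\cut_R(u)\le80c_0$ obstacles.

Declare each block \emph{open} independently with probability $1/2$. For an open block $i$, let $S_i$ consist of its kept segments that have no open obstacle. A kept segment ends up in some $S_i$ with probability at least $2^{-1-80c_0}$. Fix an outcome in which the $S_i$ have total weight at least $cW$, where $c=(80c_0)^{-2}\,2^{-2-80c_0}$.

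\emph{The sub-boxes.}
For each open block $i$ with $S_i\ne\emptyset$, let $P_i$ be the set of dual points, inside $P$ and inside the strip of the block, whose lines rise through $(A_j^-,A_j^+)$ for all open $j<i$ and fall through it for all open $j>i$. The intersection of $P$ with the strip has at most $164$ vertices. Each of the at most $6r$ further halfplanes adds at most one vertex. Since $164+6r\le20r$, the triple $(A_i^-,A_i^+,P_i)$ is a sub-box, and $S_i$ lies in it.

Finally, let $i<j$, and let $u$ and $v$ be any segments lying in the sub-boxes of blocks $i$ and $j$. Then $v$ has the larger slope. Its line rises through $(A_i^-,A_i^+)$, so it meets $u$. The line of $u$ falls through $(A_j^-,A_j^+)$, so it meets $v$. Hence $u$ and $v$ cross.
\end{proof}

\subsection{The dynamic program}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Closed halfplanes cut out only polynomially many subsets of a planar point set, and these subsets can be listed in polynomial time. Apply this to the left endpoints, the right endpoints, and the dual points of the segments. The set of segments lying in a box is an intersection of $O(r)$ such subsets. So in time $n^{O(r)}$ we can list a family $\mathcal F$ of sets of segments that includes this set for every box.

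For each $F\in\mathcal F$ and $j\ge0$, we compute a crossing family $\sol_j(F)\subseteq F$. Put $\sol_0(F)=\emptyset$. For $j\ge1$, let $\sol_j(F)$ be the heaviest of the following candidates:
\begin{itemize}
\item the crossing families of at most $3r$ segments of $F$;
\item the unions $\sol_{j-1}(F_1)\cup\dots\cup\sol_{j-1}(F_t)$, where $t\le r$, the sets $F_i\in\mathcal F$ are subsets of $F$, and every segment of $F_i$ crosses every segment of $F_{i'}$ for all $i\ne i'$.
\end{itemize}
Every candidate is a crossing family, and the unions are disjoint because no segment crosses itself. One level $j$ takes time $n^{O(r^2)}$.

We claim that if $F$ is the set of segments lying in a box, and $S\subseteq F$ is a crossing family of weight $W<r^j$, then $\sol_j(F)$ has weight at least $c^jW$. For $j=0$ we have $W=0$, since the weights are integers. For $j\ge1$, apply Lemma~\ref{lem:split}. In case (i), a candidate of the first kind has weight at least $W/8\ge c^jW$. In case (ii), each $S_i$ has weight less than $r^{j-1}$. By induction, the sub-boxes give a candidate of the second kind with weight at least $c^{j-1}\sum_iw(S_i)\ge c^jW$.

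Apply the claim to a box in which all segments lie, with $j=\lfloor\log_r(2n^2)\rfloor+1$. Including the rounding of the weights, the approximation ratio is at most $2c^{-j}\le K^{1+\log n/\log r}$ for an absolute constant $K$.
\end{proof}

\end{document}
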